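# Hamiltonian flows with straight-line orbits and no first integrals of low degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian is affine-integrable if each of its orbits is a straight line, traversed at constant speed. For homogeneous Hamiltonians of degree 3, and nondegenerate ones of degree 4, the normal forms of Moser and of Koch and Lomelí exhibit a cyclic variable. We show that in higher degrees all such structure can be absent. For each $k$ we construct a nondegenerate homogeneous affine-integrable Hamiltonian that has no nonconstant first integral of degree $\le k$. The derivatives of its vector field generate the full matrix algebra, and no $C^1$ chart at the origin has a conserved coordinate. The construction also answers the homogeneous dependence problem in the negative for maps whose Jacobian matrix has square zero.

## 1. Introduction and main results

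Polynomial flows that are linear in time appear in several places. In symplectic numerics they are the jolts into which more general maps are factored [2]. In algebra they are the quasi-translations of Gordan and Noether [1]. Their dynamics is as simple as it could be, so one expects to be able to put them into a normal form. This paper shows that, in the Hamiltonian case, even the first step toward a triangular normal form can be impossible.

Let $H$ be a polynomial in $x=(q,p)\in\mathbb R^n\times\mathbb R^n$. Its vector field is

$$X=J\nabla H,\qquad J=\begin{bmatrix}0&I\\-I&0\end{bmatrix}.\tag{1.1}$$

A first integral is a function $f$ with $\{f,H\}=Df\,X=0$. We use the terminology of Koch and Lomelí [9].

**Definition 1.1.** *The Hamiltonian $H$ is affine-integrable if its time-$t$ map is $I+tX$. It is nondegenerate if $DX$ has rank at least $n$ at some point. It is a shear if a linear symplectic change of variables makes it independent of $q$.*

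If $H$ is affine-integrable, then $(DX)^2=0$ and the components of $X$ are commuting first integrals [9]. So in the nondegenerate case, $H$ is Liouville integrable. The time-one maps of the homogeneous affine-integrable Hamiltonians of degree $\ge3$ are precisely the symplectic maps $F$ for which $F-I$ is homogeneous of degree $\geq 2$; see [7,9].

The following is known about homogeneous affine-integrable Hamiltonians of degree $\ge2$. Such a Hamiltonian is a shear if and only if $DX(x)DX(x')=0$ for all $x,x'$ [7,9]. By a theorem of Moser [3], this is always the case in degree 3. In degree 4 it can fail. But Koch and Lomelí proved that, for nondegenerate quartics, every product of three matrices $DX(x)$ vanishes. From this they obtained the normal form

$$H=K(\bar p)+Q^\top A(\bar p)+P^\top B(\bar p),\qquad q=(Q,\bar q),\quad p=(P,\bar p),\tag{1.2}$$

as well as a factorization of the time-one map into two shears. They suggested that these may be the first two levels of a hierarchy of nilpotency conditions, describing Hamiltonians of increasing complexity.

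In (1.2) the variables $\bar q$ are cyclic, so the components of $\bar p$ are linear first integrals. The same is true at every level of the hierarchy. For if all products $DX(x_1)\cdots DX(x_l)$ vanish, then the matrices $DX(x)$ have a common null vector $v\neq0$, and $\partial_vH=0$.

**Remark 1.** It is easy to escape the product conditions alone. Let $H$ be the quartic of [9, Theorem 1.6]. At a zero of $H$, the vector field of $H^2$ has derivative $2X\,DH$. The product of two such matrices has trace $-4\bigl(X(x)^\top JX(x')\bigr)^2$, which is nonzero for suitable zeros $x,x'$. But $H^2$ has the same cyclic variables as $H$.

So the basic question is whether a linear first integral always exists. If it did, one could remove a degree of freedom and attempt a classification by induction. Our main result says that it need not, and that no other bound on the degree of the first integral will do.

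**Theorem 1.2.** *For every $k\ge1$ there exist an $n$ and a homogeneous, nondegenerate, affine-integrable Hamiltonian $H$ on $\mathbb R^{2n}$ with the following properties.*

*(a) Every polynomial first integral of degree $\le k$ is constant.*

*(b) The polynomial $\partial_u\partial_vH$ is nonzero for all nonzero $u,v\in\mathbb C^{2n}$.*

These properties rule out linear and nonlinear normal forms alike.

**Corollary 1.3.** *Let $H$ be as in Theorem 1.2.*

*(i) The matrices $DX(x)$ generate the algebra of all real $2n\times2n$ matrices.*

*(ii) Every $C^k$ first integral defined near the origin satisfies $f(x)=f(0)+o(|x|^k)$. In particular, no $C^1$ chart at the origin, symplectic or not, has a conserved coordinate.*

*(iii) The symplectic map $I+X$ is not a composition of the time-one maps of two shears.*

Properties (a) and (b) can even occur for Hamiltonians that satisfy the shear criterion to any finite order.

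**Theorem 1.4.** *For every $k\ge1$ there exists a homogeneous affine-integrable Hamiltonian with the properties (a) and (b), such that*

$$DX(x)DX(x')=O\bigl(|x-x'|^k\bigr).\tag{1.3}$$

Both theorems rest on a result that involves no symplectic structure.

**Theorem 1.5.** *For every $j\ge1$ there exist an $n\ge2$ and a homogeneous polynomial vector field $Y$ on $\mathbb R^n$ such that*

$$DY(q)\,Y(q')=O\bigl(|q-q'|^j\bigr),\tag{1.4}$$

*the components of $Y$ are linearly independent, and $\partial_vY\ne0$ for every $v\ne0$.*

This belongs to the homogeneous dependence problem [6, Problem 7.1.5], which asks whether a homogeneous map with nilpotent Jacobian matrix must have linearly dependent components. The first counterexamples are due to de Bondt [8], and a quadratic one was found recently [11]. The closest earlier result is de Bondt's quasi-translation in dimension 6 without linear invariants; see [8] and [10, Section 2]. It gives the case $j=1$ of Theorem 1.5. However, it has quadratic invariants, and its Jacobian matrix has rank 4, so the square of that matrix is not zero. Polynomial flows without a conserved polynomial coordinate go back to Freudenburg [4].

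For $j\ge2$, the condition (1.4) gives $(DY)^2=0$. This is the smallest possible index of nilpotency, and it is what a Hamiltonian flow with straight-line orbits requires. We know of no earlier counterexample with this property. The case $j=3$ yields one among gradient maps.

**Corollary 1.6.** *There exists a complex homogeneous polynomial whose Hessian matrix has square zero and whose partial derivatives are linearly independent.*

Theorem 1.5 is proved by induction on $j$. We write the old variables as bilinear functions of two large matrices, and we move each matrix in a direction orthogonal to the other. This gains one order in (1.4). The price is that the old vector field has to serve both factors at once, which leads us to vector fields with several arguments. The idea of letting conserved bilinear quantities steer the motion is taken from de Bondt's example. Moving orthogonally to conserved data goes back to [1].

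**Remark 2.** The dimensions and degrees produced by the construction are very large, and we do not determine the smallest possible ones. Nor do we decide whether every time-one map $I+X$ is a composition of finitely many shears.

Theorems 1.2, 1.4, and 1.5 are proved in Sections 5, 4, and 3, respectively. The proofs of Corollaries 1.3 and 1.6 are in Sections 6 and 3. Section 2 collects three elementary lemmas.

## 2. Basic properties

A *form* is a homogeneous polynomial. Let $F$ be a polynomial in $z,z'$ and possibly other variables. We write $F=O(|z-z'|^j)$ if $F$ belongs to the $j$-th power of the ideal generated by the components of $z-z'$. Equivalently, all $z$-derivatives of order $<j$ vanish on $z=z'$. The same holds with $z'$-derivatives. For $j=0$ the condition is empty.

We use three properties of this notation.

- A differentiation lowers $j$ by at most one.
- If $\mu$ is a polynomial map, then $\mu(z)-\mu(z')=O(|z-z'|)$.
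- If $F=O(|z-z'|^j)$ has degree $<j$ in $z$, then $F=0$.

**Lemma 2.1.** *Let $W$ be a homogeneous vector field of positive degree on $\mathbb R^n$, and let $K$ be a polynomial on $\mathbb R^n$. If $(DW)^2=0$ and $DK\,DW=0$, then $H(q,p)=p^\top W(q)+K(q)$ is affine-integrable.*

**Proof.** Hamilton's equations are

$$\dot q=W,\qquad \dot p=-(DW)^\top p-\nabla K.\tag{2.1}$$

Let $f(q)$ satisfy $Df\,DW=0$. By Euler's identity, $W(q)$ lies in the range of $DW(q)$, so $Df\,W=0$. Hence

$$D(\partial_uf)W=\partial_u(Df\,W)-Df\,DW\,u=0.$$

Thus $f$ and $\nabla f$ are constant along orbits. This applies to $K$ and to the components of $W$. It follows that $\ddot q=0$ and

$$\ddot p=-(DW)^\top\dot p=\bigl((DW)^2\bigr)^\top p+(DK\,DW)^\top=0.$$

**QED**

The next lemma is a version of Kronecker's substitution.

**Lemma 2.2.** *Let $\sigma,\tau$ be linearly independent polynomials. If*

$$\sum_{i=0}^r\epsilon_i\,\sigma^{Li}\tau^{L(r-i)}=0\tag{2.2}$$

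*with polynomials $\epsilon_i$ of degree $<L$, then all $\epsilon_i$ are zero.*

**Proof.** Some irreducible polynomial divides $\sigma$ and $\tau$ to different orders. It divides each nonzero $\epsilon_i$ to an order $<L$. So it divides the nonzero terms in (2.2) to pairwise different orders, and these terms cannot cancel. **QED**

**Lemma 2.3.** *Let $H$ be a homogeneous affine-integrable Hamiltonian of degree $N\ge2$ with property (a). Then $H^2$ is affine-integrable and has the properties (a) and (b). If $H$ is nondegenerate, then so is $H^2$.*

**Proof.** The vector field of $H^2$ is $2HX$, and $H$ is constant along orbits. So $H^2$ is affine-integrable and has the same polynomial first integrals as $H$. Where $H\ne0$, Euler's identity gives

$$D(2HX)=2H\,DX\Bigl[I+\frac{x\,DH}{(N-1)H}\Bigr].\tag{2.3}$$

The matrix in brackets has determinant $1+N/(N-1)$. So the generic rank is unchanged.

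Let $u,v\in\mathbb C^{2n}$ be nonzero. If $\partial_uH$ were zero, then the real and imaginary parts of $u^\top Jx$ would be first integrals, contrary to (a). The same applies to $v$. Choose $x$ with $\partial_uH(x)\,\partial_vH(x)\ne0$, and set $\phi(s,t)=H(x+su+tv)$.

Suppose that $\partial_u\partial_v(H^2)=0$. Then $\phi\,\partial_s\phi$ is a nonzero polynomial in $s$ alone. Its factor $\phi$ is therefore independent of $t$, which contradicts $\partial_vH(x)\ne0$. **QED**

## 3. Vector fields with several arguments

In this section we prove Theorem 1.5. Let $V$ be a real vector space of finite dimension $\ge2$. Consider a polynomial map $\beta:V^m\to V$ that is homogeneous of the same degree $d\ge1$ in each of its arguments. A *slice* of $\beta$ is a form on $V$ obtained from a component of $\beta$ by fixing all arguments but one.

Denote by $\mathcal R_j(\beta)$ the set of polynomials $f$ on $V$ that satisfy

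$$Df(z)\,\beta(z_1,\dots,z_m)=O\bigl(|z-z_i|^j\bigr),\qquad i=1,\dots,m.\tag{3.1}$$

By the product rule, $\mathcal R_j(\beta)$ is an algebra.

**Definition 3.1.** *The map $\beta$ is of type $(j,m)$ if its values span $V$ and its slices belong to $\mathcal R_j(\beta)$.*

**Example 3.** On $V=\mathbb R^2$, the componentwise product of $m$ vectors is of type $(0,m)$.

**Lemma 3.2.** *If there exists a map of type $(j,2m)$, then there exists a map of type $(j+1,m)$.*

**Proof.** Let $\beta:M^{2m}\to M$ be of type $(j,2m)$, with degree $d$. Boldface letters denote $m$-tuples.

*Step 1: splitting the arguments.* Let $\mathcal E\subset\mathcal R_j(\beta)$ be the linear span of the slices of $\beta$. It consists of forms of degree $d$, and the components of $\beta$ belong to $\mathcal E^{\otimes2m}$. Since the values of $\beta$ span $M$, we have $\dim\mathcal E\ge2$. Fix linearly independent $\sigma,\tau\in\mathcal E$.

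Let $e:M^m\to\mathbb R^a$ be a map whose components form a basis of $\mathcal E^{\otimes m}$. Then the values of $e$ span $\mathbb R^a$, and

$$\beta(\boldsymbol\mu,\boldsymbol\mu')=\pi\bigl(e(\boldsymbol\mu)\otimes e(\boldsymbol\mu')\bigr)\tag{3.2}$$

for some surjective linear map $\pi:\mathbb R^a\otimes\mathbb R^a\to M$. Every fixed $w\in\mathbb R^a$ is a linear combination of values of $e$. So (3.1) implies that, for $g\in\mathcal E$ and $1\le i\le m$,

$$
\begin{aligned}
Dg(\mu)\,\pi\bigl(e(\boldsymbol\mu)\otimes w\bigr)&=O\bigl(|\mu-\mu_i|^j\bigr),\\
Dg(\mu)\,\pi\bigl(w\otimes e(\boldsymbol\mu)\bigr)&=O\bigl(|\mu-\mu_i|^j\bigr).
\end{aligned}\tag{3.3}
$$

*Step 2: an auxiliary pairing.* For $\mathbf s,\mathbf s'\in(\mathbb R^2)^m$, write

$$\prod_{i,l=1}^m\det(s_i,s'_l)^{j+1}=u(\mathbf s)^\top u'(\mathbf s'),\tag{3.4}$$

with polynomial maps $u,u':(\mathbb R^2)^m\to\mathbb R^r$ and $r$ as small as possible. Then $u$ and $u'$ each have linearly independent components, and they are homogeneous of degree $m(j+1)$ in each argument. Define

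$$s(\mu)=\bigl(\sigma(\mu)^{d+1},\tau(\mu)^{d+1}\bigr).$$

We claim that

$$\text{the vectors }\ e(\boldsymbol\mu)\otimes u\bigl(s(\mu_1),\dots,s(\mu_m)\bigr)\ \text{ span }\ \mathbb R^a\otimes\mathbb R^r,\tag{3.5}$$

and likewise with $u'$ in place of $u$.

A linear relation among the components of these vectors has the form

$$\sum_l\epsilon_l(\boldsymbol\mu)\,u_l\bigl(s(\mu_1),\dots,s(\mu_m)\bigr)=0,\qquad \epsilon_l\in\mathcal E^{\otimes m}.$$

Expand the $u_l$ in monomials, and apply Lemma 2.2 with $L=d+1$ to the variables $\mu_1,\dots,\mu_m$ in turn. This shows that $\sum_l\epsilon_l(\boldsymbol\mu)u_l(\mathbf s)=0$ for all $\boldsymbol\mu$ and all $\mathbf s$. Hence all $\epsilon_l$ vanish, which proves the claim.

*Step 3: the new map.* Set $N=ma+1$. Let $V$ be the space of pairs $z=(x,y)$ with $x,y\in\mathbb R^a\otimes\mathbb R^r\otimes\mathbb R^N$. Regarding $x$ and $y$ as $a\times rN$ matrices, define

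$$\mu(z)=\pi(xy^\top).\tag{3.6}$$

We abbreviate $s(\mu(z))$ by $s(z)$. For $v\in\mathbb R^r$, denote by $x[v]$ and $y[v]$ the $a\times N$ matrices obtained by contracting the middle factor with $v$.

Given points $z_i=(x_i,y_i)$ for $1\le i\le m$, put

$$
\begin{aligned}
e&=e\bigl(\mu(z_1),\dots,\mu(z_m)\bigr),\\
u&=u\bigl(s(z_1),\dots,s(z_m)\bigr),\qquad u'=u'\bigl(s(z_1),\dots,s(z_m)\bigr).
\end{aligned}
$$

The matrices $y_1[u],\dots,y_m[u]$ have $N-1$ rows altogether. Let $\kappa\in\mathbb R^N$ be the cross product of these rows, that is, the vector of their signed maximal minors. Define $\kappa'$ in the same way from $x_1[u'],\dots,x_m[u']$. Then

$$y_i[u]\,\kappa=0,\qquad x_i[u']\,\kappa'=0,\qquad i=1,\dots,m.\tag{3.7}$$

The new map is

$$\tilde\beta(z_1,\dots,z_m)=\bigl(e\otimes u\otimes\kappa,\ e\otimes u'\otimes\kappa'\bigr).\tag{3.8}$$

It is homogeneous of the same positive degree in each argument.

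*Step 4: the slices belong to $\mathcal R_{j+1}(\tilde\beta)$.* At a point $z=(x,y)$ we have

$$D\mu(z)\,\tilde\beta=\pi\bigl(e\otimes y[u]\kappa\bigr)+\pi\bigl(x[u']\kappa'\otimes e\bigr).\tag{3.9}$$

By (3.7), the vectors $y[u]\kappa=(y-y_i)[u]\kappa$ and $x[u']\kappa'=(x-x_i)[u']\kappa'$ are $O(|z-z_i|)$. Expand them in the standard basis of $\mathbb R^a$ and apply (3.3). For $g\in\mathcal E$ this gives

$$D(g\circ\mu)(z)\,\tilde\beta=O\bigl(|z-z_i|^{j+1}\bigr).$$

So $g\circ\mu$ belongs to $\mathcal R_{j+1}(\tilde\beta)$, and so do the two components of $s(z)$.

Next, let $\mathbf s(z)$ be an $m$-tuple with one entry equal to $s(z)$ and all other entries constant. Consider the matrix $h(z)=y[u(\mathbf s(z))]$. Its derivative in the direction $\tilde\beta$ has two parts. The part that comes from differentiating $s(z)$ is $O(|z-z_i|^{j+1})$, as we just saw. The part that comes from differentiating $y$ is

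$$\bigl(u(\mathbf s(z))^\top u'\bigr)\;e\otimes\kappa'.\tag{3.10}$$

By (3.4), the scalar factor is divisible by $\det\bigl(s(z),s(z_i)\bigr)^{j+1}$ for every $i$. So (3.10) is $O(|z-z_i|^{j+1})$ as well, and the entries of $h$ belong to $\mathcal R_{j+1}(\tilde\beta)$. The same argument applies to $x[u'(\mathbf s(z))]$.

Now fix all arguments of $\tilde\beta$ except $z_l$. Then $e$, $u$, $u'$, and the matrices $y_i[u]$, $x_i[u']$ with $i\ne l$, are polynomials in the functions $g(\mu(z_l))$ with $g\in\mathcal E$. The remaining matrices $y_l[u]$ and $x_l[u']$ are of the kind just considered. Since $\mathcal R_{j+1}(\tilde\beta)$ is an algebra, it contains every slice of $\tilde\beta$.

*Step 5: the values span $V$.* Replace each $(x_i,y_i)$ by $(tx_i,t^{-1}y_i)$. This leaves $e,u,u'$ unchanged, and it multiplies $\kappa$ and $\kappa'$ by $t^{1-N}$ and $t^{N-1}$. So it suffices to show that the values of each half of (3.8) span $\mathbb R^a\otimes\mathbb R^r\otimes\mathbb R^N$. We treat the first half; the second is symmetric.

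Choose any $\boldsymbol\mu\in M^m$ for which $u=u(s(\mu_1),\dots,s(\mu_m))$ is nonzero, and any nonzero $\kappa_0\in\mathbb R^N$. Since $u\ne0$, we can choose $y_1,\dots,y_m$ so that the rows of the matrices $y_i[u]$ have cross product $\kappa_0$. These rows are then independent, so each $y_i$ has rank $a$. As $\pi$ is onto, there exist $x_i$ with $\pi(x_iy_i^\top)=\mu_i$.

At these points, the first half of (3.8) equals $e(\boldsymbol\mu)\otimes u\otimes\kappa_0$. By (3.5), such vectors span the whole space. **QED**

**Proof of Theorem 1.5.** Start with the map of type $(0,2^j)$ from Example 3 and apply Lemma 3.2 $j$ times. The result is a map $Y$ of type $(j,1)$. This is a homogeneous vector field of positive degree, with linearly independent components, that satisfies (1.4).

Among all such fields on nonzero spaces, choose one of least dimension $n$. Then $n\ge2$, since $Y'Y\ne0$ for a nonconstant polynomial $Y$ in one variable. If $\partial_vY=0$ for some $v\ne0$, then $Y$ induces a field on $\mathbb R^n/\mathbb Rv$. The values of that field span the quotient, and it satisfies (1.4). This contradicts minimality. **QED**

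**Proof of Corollary 1.6.** Take $j=3$ and set $f(q,p)=p^\top Y(q)$. The partial derivatives of $f$ are linearly independent, by the last two properties of $Y$ in Theorem 1.5. With $B=\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$ we have

$$\nabla f(x)^\top B\,\nabla f(x')=p^\top DY(q)Y(q')+p'^\top DY(q')Y(q)=O\bigl(|x-x'|^3\bigr).$$

Choose a complex matrix $C$ with $CC^\top=B$, and let $F=f\circ C$. Then $\nabla F(x)^\top\nabla F(x')=O(|x-x'|^3)$. Differentiating once in $x$ and once in $x'$, and setting $x'=x$, shows that the Hessian matrix of $F$ has square zero. **QED**

## 4. First integrals of low degree

Fix $k\ge1$. In this section and the next, $Y$ is a vector field on $\mathbb R^n$ as in Theorem 1.5, with $j=3k+2$. Let $d$ be its degree. The polynomial $DY(q)Y(q')$ is nonzero, because the values of $Y$ span $\mathbb R^n$. It has degree $d-1$ in $q$, so $d>j$.

Let $\mathcal S$ be the algebra generated by the partial derivatives of order $\le k$ of the components of $Y$. Differentiating (1.4) at most $k$ times in each of $q$ and $q'$, and using the product rule, we get

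$$Df(q)\,\partial^\alpha Y(q')=O\bigl(|q-q'|^{k+2}\bigr),\qquad f\in\mathcal S,\quad|\alpha|\le k.\tag{4.1}$$

Consider the following two kinds of forms on $\mathbb R^{2n}$, all of degree $b=d-k+1$:

$$\partial^\gamma Y_l(q)\quad(|\gamma|=k-1,\ 1\le l\le n),\qquad\quad p^\top\partial^\alpha Y(q)\quad(|\alpha|=k).\tag{4.2}$$

**Lemma 4.1.** *A polynomial $f(q,p)$ of degree $\le k$ that Poisson-commutes with all the forms (4.2) is constant.*

**Proof.** We use a consequence of Euler's identity. If the derivatives of order $l$ of a form of degree $\ge l$ vanish at a point, then so do all derivatives of lower order.

Let $\xi=\nabla_pf(q,p)$. Since $f$ commutes with the forms of the first kind, the derivatives of order $k-1$ of the map $q'\mapsto DY(q')\xi$ vanish at $q'=q$. Therefore

$$DY(q')\,\nabla_pf(q,p)=O\bigl(|q-q'|^k\bigr).$$

The left side has degree $<k$ in $q$, so it is zero. Thus $\partial_\xi Y=0$, which forces $\xi=0$. So $f$ depends only on $q$.

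Commutation with the forms of the second kind now reads $Df\,\partial^\alpha Y=0$ for $|\alpha|=k$. As before, this gives $Df(q)Y(q')=O(|q-q'|^{k+1})$, and hence $Df(q)Y(q')=0$. Since the values of $Y$ span $\mathbb R^n$, the polynomial $f$ is constant. **QED**

We now combine the forms (4.2) into a single Hamiltonian. Let $g$ be a nonzero form of the first kind, and set

$$h_0=\tau=Y_1^{\,b},\qquad h_1=\sigma=Y_2^{\,b},\qquad h_2=g^d.$$

Let $h_3,\dots,h_r$ be the products of $g^{d-1}$ with the forms (4.2). All the $h_i$ have degree $\delta=bd$, and $\sigma,\tau$ are linearly independent. With $L=3\delta+k$, define for every integer $a\ge0$

$$H_a=\tau^a\sum_{i=0}^r\sigma^{Li}\tau^{L(r-i)}h_i=\tau^a\bigl[p^\top W(q)+K_0(q)\bigr].\tag{4.3}$$

This is a form of degree $\delta(a+Lr+1)$. Here $K_0\in\mathcal S$, and $W$ is a linear combination of the fields $\partial^\alpha Y$, $|\alpha|=k$, with coefficients in $\mathcal S$.

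**Lemma 4.2.** *For every $a\ge0$, the Hamiltonian $H_a$ is affine-integrable and has property (a).*

**Proof.** By (4.1),

$$Df(q)\,(\tau^aW)(q')=O\bigl(|q-q'|^{k+2}\bigr),\qquad f\in\mathcal S.\tag{4.4}$$

Differentiating in $q'$ and setting $q'=q$ gives $Df\,D(\tau^aW)=0$. This applies to $\tau^aK_0$ and to the components of $\tau^aW$. So $H_a$ is affine-integrable by Lemma 2.1.

Let $f$ be a first integral of degree $\le k$, and let $T_i=\sigma^{Li}\tau^{a+L(r-i)}h_i$ be the $i$-th term of $H_a$. Then

$$\sigma\tau\{f,T_i\}=\sigma^{Li}\tau^{a+L(r-i)}\epsilon_i,$$

where

$$\epsilon_i=\sigma\tau\{f,h_i\}+Li\,\tau h_i\{f,\sigma\}+\bigl(a+L(r-i)\bigr)\sigma h_i\{f,\tau\}.$$

The degree of $\epsilon_i$ is less than $L$. So $\{f,H_a\}=0$ and Lemma 2.2 imply that $f$ commutes with each $T_i$.

The term $T_0$ is a power of $\tau$, so $f$ commutes with $\tau$. From $T_1$ we see next that $f$ commutes with $\sigma$, and from $T_2$ that it commutes with $g$. The remaining terms show that $f$ commutes with all the forms (4.2). By Lemma 4.1, $f$ is constant. **QED**

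**Proof of Theorem 1.4.** Take $H=H_0^2$. By Lemmas 4.2 and 2.3, it is affine-integrable and has the properties (a) and (b). The vector field $X_0$ of $H_0$ satisfies

$$
\begin{aligned}
X_0(x)^\top JX_0(x')={}&\bigl[p^\top DW(q)+DK_0(q)\bigr]W(q')\\
&-\bigl[p'^\top DW(q')+DK_0(q')\bigr]W(q).
\end{aligned}
$$

By (4.4) this is $O(|x-x'|^{k+2})$. The same then holds for $X=2H_0X_0$. Differentiating once in $x$ and once in $x'$, and using $(DX)^\top J=-J\,DX$, we obtain (1.3). **QED**

## 5. Proof of Theorem 1.2

It remains to arrange nondegeneracy. We do this by changing the term in (4.3) that does not involve $p$. The field $W$ satisfies $(DW)^2=0$. It is nonzero, since otherwise $q_1$ would be a first integral of $H_0$.

**Lemma 5.1.** *There exist nonzero forms $g_1,\dots,g_s$ of positive degree on $\mathbb R^n$, with $Dg_i\,DW=0$, that have the following property. For all $q$ in a dense open set, the common null space of the $Dg_i(q)$ is the range of $DW(q)$.*

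**Proof.** The generic rank $\rho$ of $DW$ equals the transcendence degree of the field generated by the components of $W$ [6, Proposition 1.2.9]. Assume that $W_1,\dots,W_\rho$ are algebraically independent. For each $l>\rho$, choose a nonzero homogeneous relation $P_l(W)=0$ of least degree among $W_1,\dots,W_\rho,W_l$. Then $(\partial_lP_l)(W)\ne0$.

So at a generic point $q$, the $n-\rho$ covectors $DP_l(W(q))$ are independent. They annihilate the range of $DW(q)$, and hence their common null space equals that range.

Define the forms $G_l(q)=DP_l(W(q))\,q$. By the chain rule,

$$DG_l(q)\,v=DP_l(W(q))\,v\qquad\text{whenever }DW(q)v=0.\tag{5.1}$$

The range of $DW(q)$ lies in its null space, so (5.1) gives $DG_l\,DW=0$. Take for $g_1,\dots,g_s$ the nonzero forms among the $G_l$ and the components of $W$. The assertion follows from (5.1). **QED**

Fix a point $q_0$ in this dense open set at which $\tau$ and all the $g_i$ are nonzero. Let $\rho$ be the rank of $DW(q_0)$, and let $E$ be a complement of its range in $\mathbb R^n$. Write $d_i=\deg g_i$. For a large multiple $N$ of $\delta d_1\cdots d_s$, define

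$$K_1=\sum_{i=1}^s\bigl(g_i/g_i(q_0)\bigr)^{N/d_i}.\tag{5.2}$$

This is a form of degree $N$ with $DK_1\,DW=0$. Its Hessian matrix $B$ at $q_0$ satisfies

$$v^\top Bv=N^2\sum_{i=1}^s\Bigl(\frac{Dg_i(q_0)v}{d_i\,g_i(q_0)}\Bigr)^2+O(N)\,|v|^2.$$

By Lemma 5.1, the sum on the right is positive definite on $E$. Choose $N$ so large that $B$ is positive definite on $E$, and that $N=\delta(a+Lr+1)$ for some $a\ge0$.

Where $\tau\ne0$, Euler's identity gives

$$D(\tau^aW)=\tau^aDW\Bigl[I+\frac{a\,q\,D\tau}{\tau\deg W}\Bigr].\tag{5.3}$$

The matrix in brackets has determinant $1+a\delta/\deg W>0$. So $DK_1\,D(\tau^aW)=0$, and the matrix $A=D(\tau^aW)(q_0)$ has rank $\rho$. By Lemma 2.1, all the Hamiltonians

$$H^{(t)}=\tau^ap^\top W+(1-t)\,\tau^aK_0+t\,K_1,\qquad t\in\mathbb R,\tag{5.4}$$

are affine-integrable. They are homogeneous of degree $N$.

The Hessian matrix of $H^{(1)}$ at $(q_0,0)$ is

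$$\begin{bmatrix}B&A^\top\\A&0\end{bmatrix}.$$

If $(v,\eta)$ lies in its null space, then $Av=0$ and $Bv=-A^\top\eta$, so $v^\top Bv=0$. The vectors $v$ that occur therefore form a subspace that meets $E$ only in $0$. This subspace has dimension at most $\rho$. The null vectors with $v=0$ form a space of dimension $n-\rho$. So the null space has dimension at most $n$, and $H^{(1)}$ is nondegenerate.

On the other hand, $H^{(0)}=H_a$ has property (a). This property says that $f\mapsto\{f,H^{(t)}\}$ is injective on the polynomials of degree $\le k$ with $f(0)=0$.

Thus property (a) and nondegeneracy are each guaranteed by the nonvanishing of a minor that is a nonzero polynomial in $t$. Choose a value of $t$ at which both minors are nonzero. By Lemma 2.3, the Hamiltonian $H=(H^{(t)})^2$ has all the properties stated in Theorem 1.2. **QED**

## 6. Changes of variables and factorization

Here we derive Corollary 1.3. Since $DX$ is the product of $J$ and the Hessian matrix of $H$, we have

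$$v^\top J\,DX\,u=-\partial_u\partial_vH.\tag{6.1}$$

**Proof of Corollary 1.3.** (i) Suppose that a proper nonzero subspace $U\subset\mathbb C^{2n}$ is invariant under all the matrices $DX(x)$. Choose a nonzero $u\in U$, and a nonzero $v$ with $v^\top JU=0$. Then (6.1) contradicts (b).

By Burnside's theorem [5], an algebra of complex matrices of size at least 2 that has no such invariant subspace contains all matrices. The products of the matrices $DX(x)$ are real, so they span the real matrices over $\mathbb R$.

(ii) Suppose that the Taylor polynomial of $f-f(0)$ has a lowest nonzero homogeneous term $f_l$, with $1\le l\le k$. Then $Df=Df_l+o(|x|^{l-1})$, and $Df\,X=0$ implies

$$Df_l\,X=o\bigl(|x|^{l-1+\deg X}\bigr).$$

The left side is a form of degree $l-1+\deg X$, so it vanishes. This contradicts (a). The same argument with $l=1$ shows that every $C^1$ first integral has a critical point at the origin. So it cannot be a coordinate there.

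(iii) The vector field of a shear takes its values in a Lagrangian subspace, and it is invariant under translations by that subspace. Suppose that

$$I+X=(I+X_1)\circ(I+X_2)$$

for two such fields, with Lagrangian subspaces $\Lambda_1$ and $\Lambda_2$. Then $X-X_2$ takes its values in $\Lambda_1$. For $u\in\Lambda_2$ we have $\partial_uX_2=0$, and hence $DX\,u\in\Lambda_1$. By (6.1), $\partial_u\partial_vH=0$ for all $v\in\Lambda_1$. This contradicts (b). **QED**
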